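\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sC}{\mathscr C}
\newcommand{\sD}{\mathscr D}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sH}{\mathscr H}
\newcommand{\sP}{\mathscr P}
\newcommand{\sU}{\mathscr U}
\newcommand{\p}{\partial}
\newcommand{\dd}{{\partial\mkern-9mu/}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\step}[2]{\medskip\noindent{\bf Step~#1.} {\it #2}\par\smallskip\noindent}

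\title{Hyperk\"ahler Floer homology by spectral truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Hohloch, Noetzel and Salamon on the
nonlinear Dirac equation with values in a compact flat hyperk\"ahler manifold.
We restrict the action functional to finitely many eigenspaces of the Dirac
operator. The Morse inequalities for the restriction give the hyperk\"ahler
Arnold conjecture, and its Morse complex is the Floer complex. The argument
involves no bubbling, gluing, continuation maps or adiabatic limits.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper gives a new proof of the two main theorems of~\cite{HNS}.
Throughout, $X$ is a closed connected flat hyperk\"ahler manifold with complex
structures $J_1,J_2,J_3=J_1J_2$, and $M$ is a closed connected $3$-manifold with
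a volume form $\sigma$ and a frame $v_1,v_2,v_3$ of one of two kinds. Either $M$
is the torus $\T^3$ and $\sigma$ and the $v_i$ are constant, or $M$ is a
{\it Cartan hypercontact manifold}. In the second case the $v_i$ are the Reeb
vector fields of contact forms $\alpha_i$ with $\alpha_i\wedge d\alpha_i=\sigma$
and $\alpha_i(v_j)=\delta_{ij}$. Write $\p_i$ for the derivative along $v_i$ and
put $\dd f:=\sum_iJ_i\p_if$. A Hamiltonian $H\in\sH:=C^\infty(X\times M)$
determines the equations
\begin{align}
\dd f&=\nabla H(f), & f&:M\to X,\label{eq:crit}\\
\p_su+\dd u&=\nabla H(u), & u&:\R\times M\to X.\label{eq:floer}
\end{align}
A solution of~\eqref{eq:crit} is {\it nondegenerate} if the linearized operator
is bijective. Let $\tau$ denote a homotopy class of maps $M\to X$, and $\tau_0$
the class of the constants. All homology groups have coefficients in $\Z_2$.

\medskip\noindent{\bf Theorem~A.}
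{\it For all $H$ and $\tau$, the solutions of~\eqref{eq:crit} in $\tau$ form a
compact set in the $C^\infty$ topology. If those in $\tau_0$ are nondegenerate,
there are at least $\dim H_*(X)$ of them. In particular, $\tau_0$ always contains
a solution.}

\medskip\noindent{\bf Theorem~B.}
{\it Fix $\tau$. For $H$ in a residual subset of $\sH$, the count of finite
energy solutions of~\eqref{eq:floer} defines a boundary operator on the space
generated by the solutions of~\eqref{eq:crit} in $\tau$. The resulting homology
groups $\HF_*(M,X,\tau;H)$ for different $H$ are naturally isomorphic, and
$\HF_*(M,X,\tau_0;H)$ is naturally isomorphic to $H_*(X)$.}

\subsection*{Noncontractible maps}

In the Cartan case $\tau_0$ is the only class. For the other classes on the
torus, two points in the statements of~\cite{HNS} need to be made precise.
First, compactness holds only one class at a time. Indeed, the pairwise
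nonhomotopic maps $\T^3\to\HH/\Z^4$, $t\mapsto m(t_1-\mathbf kt_2)$, $m\in\Z$,
solve~\eqref{eq:crit} for the coordinate frame and $H=0$. Second, the action
functional can be multivalued on $\tau$. Trajectories are then counted with
Novikov coefficients, as usual, and we show that the homology vanishes. In all
other cases the count is finite, and we identify the homology with that of the
manifold of affine maps in $\tau$.

\subsection*{The method}

Since $X$ is flat, equation~\eqref{eq:crit} is a linear elliptic equation plus a
bounded term. On a finite sum of eigenspaces of $\dd$ the action functional is
therefore a quadratic form plus a bounded function. One estimate
(Lemma~\ref{le:key}) shows that discarding the high eigenspaces is a small
perturbation. Applied to critical points, it gives Theorem~A. Applied to
trajectories, it shows that the Floer complex equals the Morse complex of the
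truncation. The identity $\p^2=0$, the independence of $H$ and the computation of
the homology then become statements about a finite dimensional vector bundle.

\subsection*{Earlier work}

The original proof in~\cite{HNS}, extended to other frames in~\cite{S}, uses mean
value inequalities, removal of singularities, exponential decay, gluing,
continuation and an adiabatic limit. None of these is needed here. The simplest
earlier proof of the bound in Theorem~A known to us is due to Ginzburg and
Hein~\cite{GH1,GH2}, who follow Conley and Zehnder~\cite{CZ}. They solve a
nonlinear equation for the high modes in terms of the low ones, show that the
reduced function is asymptotically quadratic, and apply the theory of generating
functions. They also obtain a cuplength bound (see~\cite{AH} for another proof),
but they do not treat Theorem~B. Our use of the eigenspaces comes from their
work. We set the high modes equal to zero, so that there is no reduced function
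to construct or to estimate.

Such Galerkin approximations are classical; see for instance~\cite{R}. The
closest precedent for our proof of Theorem~B is the work of Lidman and
Manolescu~\cite{LM}, who identify the monopole Floer complex with the Morse
complex of a spectral approximation. We use the same kind of comparison to
construct the Floer theory. For Hamiltonian systems on tori, Hecht~\cite{He}
relates the Floer complex to an infinite dimensional Morse complex. Our
transversality proof follows the plan of~\cite{FHS,HNS}. Its codimension two
lemma is taken from~\cite{HNS}, where the idea is attributed to Fr{\o}yshov (see
also~\cite{B}). We shorten that proof by adding a parameter to the lemma and by
using a pointwise identity for the cokernel. Proposition~\ref{prop:morse} is a
form of the classical cellular argument for Morse homology; compare~\cite{AM}.

Section~\ref{sec:action} contains the whole proof of Theorem~A.
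Sections~\ref{sec:compact} and~\ref{sec:trans} establish compactness and
transversality for trajectories, and Section~\ref{sec:floer} proves Theorem~B.
No result of~\cite{HNS} is assumed. Our natural isomorphisms are defined through
singular homology, and we do not compare them with continuation maps.

\section{The action functional and its truncations}\label{sec:action}

\subsection*{The linear model}

The $v_i$ preserve $\sigma$, and there is a constant $\kappa$ such that
$[\p_j,\p_k]=-\kappa\p_i$ for each cyclic permutation $i,j,k$. On the torus
$\kappa=0$. In the Cartan case the definition gives
$\iota(v_i)\sigma=d\alpha_i=\kappa\,\alpha_j\wedge\alpha_k$ for a single nowhere
zero function $\kappa$, and $dd\alpha_i=0$ gives $\p_i\kappa=0$. The $v_i$ then
generate a transitive action of $\mathrm{SU}(2)$, so $\pi_1(M)$ is finite
(compare~\cite{GG}). We rescale $\sigma$ to have volume one.

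Write $X=V/\Gamma$, where $V=\HH^n$ and $\Gamma$ acts freely by isometries
preserving the $J_i$. A class $\tau$ is represented by a homomorphism
$\rho:\pi_1(M)\to\Gamma$. It is the quotient of the affine space of
$\rho$-equivariant maps $\widetilde M\to V$ by the centralizer $G$ of $\rho$ in
$\Gamma$. Since $\Gamma$ is torsion free, $\rho$ is trivial in the Cartan case.
The affine space is modelled on the sections of the flat bundle $E\to M$ given by
the linear part of $\rho$. On these sections $D:=\sum_iJ_i\p_i$ is a self-adjoint
elliptic operator, and
\begin{equation}\label{eq:square}
D^2=-\sum_i\p_i^2-\kappa D.
\end{equation}
Integration by parts shows that $\ker D$ consists of the parallel sections.

The image of $D$ is the orthogonal complement of its kernel. So there is an
equivariant map $f_*$ with
$$
c:=\dd f_*\in\ker D.
$$
We take $f_*$ as the origin and identify a section $f$ with the map $f_*+f$. An
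element $\gamma\in G$ acts by $f\mapsto\gamma'f+t_\gamma$, where the linear part
$\gamma'$ is orthogonal and commutes with $D$. The section
$Dt_\gamma=\gamma'c-c$ lies in both the image and the kernel of $D$. Hence
$t_\gamma\in\ker D$ and $\gamma'c=c$. Every $\gamma\ne1$ moves every point of $V$
by at least a fixed positive distance, so
$$
X_\tau:=\ker D/G
$$
is a manifold. It is compact by the Arzel\`a--Ascoli theorem, because the maps
$f_*+f$ with $f\in\ker D$ have a common Lipschitz constant. For $\tau=\tau_0$ we
take $f_*=0$, and then $c=0$ and $X_\tau=X$.

Let $L:=L^2(M,E)$ with norm $\|\cdot\|$, and let $W:=W^{1,2}(M,E)$ with norm
$\|\xi\|_1^2:=\|\xi\|^2+\|D\xi\|^2$. We write $H(f)$, $\nabla H(f)$ and $S(f)$
for the value, gradient and Hessian of $H$ along $f_*+f$. They are bounded
pointwise, and Lipschitz in $f$, because $X\times M$ is compact. The
{\bf action functional} and its gradient are
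$$
\sA(f):=\tfrac12\inner{Df}{f}+\inner cf-\int_MH(f)\,\sigma,\qquad
F(f):=Df+c-\nabla H(f).
$$
Let $\sC\subset W$ be the zero set of $F$. Thus $\sC/G$ is the set of solutions
of~\eqref{eq:crit} in $\tau$. We call $H$ {\bf Morse} if they are all
nondegenerate. Since $\sA(\gamma f)=\sA(f)+\inner c{t_\gamma}$, the action is
invariant under the kernel $G_0$ of the homomorphism
$\gamma\mapsto\inner c{t_\gamma}$. If $c=0$ then $G_0=G$. If $c\ne0$ then
$G_0\ne G$, by compactness of $X_\tau$, and the action is multivalued on $\tau$.

\subsection*{Cutoffs}

A {\bf cutoff of order $N\ge1$} is an operator $P=p(D)$, where $p:\R\to[0,1]$
equals $1$ on $[-N,N]$ and either has compact support or is identically $1$.
Cutoffs commute with $G$ and satisfy $\|\xi-P\xi\|\le N^{-1}\|D\xi\|$. We write
$P\to1$ if the order tends to infinity. The phrase {\it for $P$ close to $1$}
means for all cutoffs of sufficiently large order, including $P=1$. The
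truncated action
$$
\sA_P(f):=\tfrac12\inner{Df}{f}+\inner cf-\int_MH(Pf)\,\sigma
$$
has gradient and Hessian
$$
F_P(f)=Df+c-P\nabla H(Pf),\qquad dF_P(f)=D-PS(Pf)P.
$$
If $P$ has finite rank, choose a finite sum $L'$ of eigenspaces of $D$ that
contains its image. All zeros of $F_P$ lie in $L'$, and $\sA_P$ defines a smooth
function on a finite dimensional manifold,
$$
\Phi:Y:=L'/G_0\to\R.
$$
Let $d$ be the number of negative eigenvalues of $D$ on $L'$. For Theorem~A one
may take $P$ to be the orthogonal projection onto $L'$.

\begin{lemma}\label{le:key}
For $f',f''\in L$, $\xi\in W$, a $C^1$ section $f$, and a cutoff $P$ of order $N$,
\begin{align}
\|(S(f')-S(f''))\xi\|&\le C\|f'-f''\|^{1/2}\|\xi\|_1,\label{eq:holder}\\
\|(dF_P(f')-dF(f))\xi\|&\le C\bigl(N^{-1}+\|f'-f\|\bigr)^{1/2}\|\xi\|_1.
\label{eq:key}
\end{align}
The constant depends only on $H$ and, in~\eqref{eq:key}, on a bound for the first
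derivatives of $f$.
\end{lemma}

\begin{proof}
Since $S$ is bounded and Lipschitz, $|S(f')-S(f'')|\le C|f'-f''|^{1/2}$
pointwise. Now~\eqref{eq:holder} follows from H\"older's inequality and the
embedding $W\subset L^4$. Next,
$$
dF_P(f')-dF(f)=(1-P)S(f)+PS(f)(1-P)+P\bigl(S(f)-S(Pf')\bigr)P.
$$
The first two terms have norm at most $C/N$ as operators $W\to L$, because $S(f)$
is bounded on both $W$ and $L$. For the third use~\eqref{eq:holder} and
$\|f-Pf'\|\le N^{-1}\|Df\|+\|f-f'\|$.
\end{proof}

\subsection*{Critical points}

\begin{lemma}\label{le:PS}
The set $\sC/G$ consists of smooth maps and is compact in the $C^\infty$
topology. If $P_\nu\to1$ and $F_{P_\nu}(f_\nu)\to0$ in $L$, then modulo $G$ a
subsequence of $f_\nu$ converges in $L$ to a point of $\sC$.
\end{lemma}

\begin{proof}
The sequence $Df_\nu$ is bounded in $L$. As $X_\tau$ is compact, $f_\nu$ is
bounded in $W$ modulo $G$. By Rellich's theorem a subsequence converges in $L$,
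and we can pass to the limit in the equation. For $f\in\sC$ the section
$Df=\nabla H(f)-c$ is bounded in $L^\infty$. Elliptic estimates then bound $f$,
modulo $G$, in $W^{1,q}$ for every $q<\infty$, and inductively in every
$W^{k,q}$.
\end{proof}

\begin{lemma}\label{le:local}
Let $H$ be Morse. Then $\sC/G$ is finite. There are $\eps,\delta>0$ such that the
closed balls $B(f)\subset L$ of radius $\eps$ about the points $f\in\sC$ are
disjoint, and such that the following holds for $P$ close to $1$.

\smallskip\noindent{\bf (i)} For $f',f''\in B(f)\cap W$ the operator
$dF_P(f'):W\to L$ is bijective, and
$\|F_P(f')-F_P(f'')\|\ge\delta\|f'-f''\|_1$.

\smallskip\noindent{\bf (ii)} If $f'\in W$ has distance at least $\eps/2$ from
$\sC$ in $L$, then $\|F_P(f')\|\ge\delta$.

\smallskip\noindent{\bf (iii)} $F_P$ has exactly one zero $f_P$ in $B(f)$, and
$f_P\to f$ in $W$ as $P\to1$.
\end{lemma}

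\begin{proof}
For $f\in\sC$ choose $\delta$ with $\|dF(f)\xi\|\ge2\delta\|\xi\|_1$.
By~\eqref{eq:key} we have $\|dF_P(f')-dF(f)\|\le\delta$ on $B(f)$ if $\eps$ is
small and $P$ is close to $1$. Integration along segments gives~(i). In
particular $\sC$ is discrete, so $\sC/G$ is finite and the constants can be
chosen independently of $f$. Shrink $\eps$ to make the balls disjoint. After
decreasing $\delta$, assertion~(ii) follows from Lemma~\ref{le:PS}. Finally,
$f'\mapsto f'-dF(f)^{-1}F_P(f')$ has Lipschitz constant $1/2$ on the $\eps$-ball
about $f$ in $W$, and $F_P(f)\to0$. The contraction principle gives~(iii).
\end{proof}

Suppose now that $c=0$ and $P$ has finite rank. Then $Y$ is a vector bundle over
$X_\tau$, and $Q(f):=\frac12\inner{Df}f$ is a nondegenerate quadratic form on
each fibre. With $C_0:=\max|H|$ we have $|\Phi-Q|\le C_0$. The difference of the
gradients is also bounded, so the set $\{\|\nabla\Phi\|\le1\}$ is compact. Let
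$Y_+\subset Y$ be the subbundle given by the positive eigenspaces. It has
codimension $d$.

\begin{lemma}\label{le:thom}
Let $c=0$, and let $a<-C_0$ lie below all critical values of $\Phi$. Then the
inclusions $\{Q<a-C_0\}\subset\{\Phi<a\}\subset Y\setminus Y_+$ are homology
isomorphisms. Hence the Thom isomorphism gives
$$
H_{k+d}(Y,\{\Phi<a\})\cong H_{k+d}(Y,Y\setminus Y_+)\cong H_k(X_\tau).
$$
\end{lemma}

\begin{proof}
Consider the sets
$$
\{\Phi<a-2C_0\}\subset\{Q<a-C_0\}\subset\{\Phi<a\}\subset Y\setminus Y_+.
$$
The inclusion of the first in the third is a homotopy equivalence, by the
gradient flow of $\Phi$. So is the inclusion of the second in the fourth, since
both deform linearly onto a sphere bundle in the negative eigenspaces. Thus the
middle inclusion is both surjective and injective on homology, and all three are
isomorphisms.
\end{proof}

\begin{proof}[Proof of Theorem~A]
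Compactness is part of Lemma~\ref{le:PS}. Let $\tau=\tau_0$, let $H$ be Morse,
and take $P$ of finite rank and close to $1$. By Lemma~\ref{le:local}~(i)
and~(ii), the critical points of $\Phi$ are nondegenerate and there are at most
$\#(\sC/G)$ of them. Since $\{\|\nabla\Phi\|\le1\}$ is compact, the Morse
inequalities~\cite{P} apply. They bound the number of critical points below by
$\dim H_*(Y,\{\Phi<a\})$, which equals $\dim H_*(X)$ by Lemma~\ref{le:thom}. If
there were no contractible solution, $H$ would be Morse and this bound would
fail.
\end{proof}

\section{Regularity and compactness}\label{sec:compact}

In this section $H$ is Morse and all cutoffs satisfy the conclusions of
Lemma~\ref{le:local}. Put $Z:=\R\times M$. A {\bf $P$-trajectory} is a section
$u\in W^{1,2}_{\rm loc}(Z,E)$ such that
$$
\p_su+F_P(u)=0,\qquad \sE(u):=\int_\R\|\p_su\|^2\,ds<\infty.
$$
For $P=1$ we speak of {\bf Floer trajectories}. They are smooth, since $\p_s+D$
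is elliptic and $\nabla H$ is bounded, and they are the lifts of the finite
energy solutions of~\eqref{eq:floer}. If $P$ has finite rank, the component of
$u$ in an eigenspace orthogonal to $L'$ is a multiple of $e^{-\lambda s}$ with
$\lambda\ne0$, and so vanishes. Thus $u$ is a lift of a negative gradient line of
$\Phi$. Every $P$-trajectory satisfies
\begin{equation}\label{eq:equi}
\|u(s)-u(s')\|^2\le\sE(u)\,|s-s'|.
\end{equation}
Let $T(u)$ be the set of times at which $u(s)$ is not in the interior of any
$B(f)$.

\begin{lemma}\label{le:ends}
Let $u$ be a $P$-trajectory with $\sE(u)\le\ell$. Then $T(u)$ is covered by
finitely many unit intervals, whose number is bounded independently of $u$ and
$P$. There are $f^\pm\in\sC$ such that $u-f^\pm_P$ is of class $W^{1,2}$ near
$s=\pm\infty$. Moreover, $u(s)\to f_P^\pm$ in $L$ and
$\sE(u)=\sA_P(f_P^-)-\sA_P(f_P^+)$.
\end{lemma}

\begin{proof}
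Put $r:=\min\{1/4,\eps^2/4\ell\}$. If $s_0\in T(u)$, then
$\|\p_su\|\ge\delta$ on $[s_0-r,s_0+r]$, by~\eqref{eq:equi} and
Lemma~\ref{le:local}~(ii). At most $\ell/2r\delta^2$ such intervals can be
disjoint, which gives the first assertion. So for large $\pm s$ the path $u$
stays in one ball $B(f^\pm)$, and Lemma~\ref{le:local}~(i) gives
$$
\delta\|u(s)-f_P^\pm\|_1\le\|\p_su(s)\|.
$$
This proves the $W^{1,2}$ bound and hence the convergence in $L$. It also gives
convergence in $W$ along some sequences $s\to\pm\infty$, so the energy identity
follows from $\frac{d}{ds}\sA_P(u)=-\|\p_su\|^2$.
\end{proof}

In particular, a trajectory that stays in one ball is constant. A Floer
trajectory is bounded in $L$, so elliptic estimates on the cylinders
$[s-1,s+1]\times M$ bound all its derivatives. It therefore converges to $f^\pm$
in the $C^\infty$ topology.

\begin{lemma}\label{le:broken}
Let $P_\nu\to1$, and let $u_\nu$ be nonconstant $P_\nu$-trajectories of bounded
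energy that start at $f^0_{P_\nu}$, where $f^0\in\sC$. After passing to a
subsequence, there are nonconstant Floer trajectories $u^j$ from $f^{j-1}$ to
$f^j$, for $j=1,\dots,m$ with $m\ge1$, such that $u_\nu$ ends at $f^m_{P_\nu}$.
If $m=1$, suitable time shifts of $u_\nu$ converge to $u^1$ in $L$, uniformly on
$\R$.
\end{lemma}

\begin{proof}
Suppose that $u_\nu(s_\nu)$ is bounded in $L$. By~\eqref{eq:equi} and the
equation, $u_\nu(s_\nu+\cdot)$ is bounded in $W^{1,2}_{\rm loc}(Z,E)$. By
Rellich's theorem and~\eqref{eq:equi}, a subsequence converges in $L$, locally
uniformly in $s$. The limit is a Floer trajectory.

By Lemma~\ref{le:ends} we may assume that $T(u_\nu)$ lies within a fixed distance
$R$ of points $s^1_\nu<\dots<s^m_\nu$ of $T(u_\nu)$ whose mutual distances tend to
infinity. On each component of the complement of the intervals
$[s^j_\nu-R,s^j_\nu+R]$ the path $u_\nu$ stays in a single ball, and the first of
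these is $B(f^0)$. Suppose that the ball preceding $s_\nu^j$ is $B(f^{j-1})$.
Then $u_\nu(s^j_\nu)$ is bounded, so a subsequence of $u_\nu(s^j_\nu+\cdot)$
converges to a Floer trajectory $u^j$ starting at $f^{j-1}$. It is nonconstant
because $0\in T(u^j)$. If it ends at $f^j$, the ball following $s^j_\nu$ is
$B(f^j)$ for large $\nu$. Induction gives the chain.

Let $m=1$ and $s_\nu-s^1_\nu\to+\infty$. Every limit of $u_\nu(s_\nu+\cdot)$
stays in $B(f^1)$ and so is constant. Hence $u_\nu(s_\nu)\to f^1$. The same holds
at the other end, which proves uniform convergence.
\end{proof}

\begin{remark}\label{rmk:half}
The same proofs apply to trajectories defined on $[0,\infty)$ for a fixed cutoff
of finite rank, where they give two familiar facts of Morse theory. A forward
gradient line of $\Phi$ with finite energy converges to a critical point. If
$z_\nu\to z$ with $z_\nu\in W^s(q_\nu)$ and $\Phi(q_\nu)$ bounded below, then
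along a subsequence $q_\nu=q$ is constant and $z\in W^s(q')$, where $q'=q$ or a
chain of nonconstant gradient lines runs from $q'$ to $q$. The second fact also
holds when the cutoff varies along a line segment, with $q$ moving accordingly.
\end{remark}

\section{Moduli spaces and transversality}\label{sec:trans}

\subsection*{The index}

Let $H$ be Morse. For $f\in\sC$ and $P$ of finite rank and close to $1$, put
$$
\mu(f):=\ind\bigl(dF_P(f)|_{L'}\bigr)-d,
$$
where $\ind$ counts negative eigenvalues. This does not depend on $L'$. It does
not depend on $P$ either, because the finite rank cutoffs of a given order form a
convex set and the Hessians are invertible by Lemma~\ref{le:local}~(i). By the
same lemma, $f_P$ has Morse index $\mu(f)+d$.

For a Floer trajectory $u$ from $f^-$ to $f^+$ consider the operator
$$
\sD_u:=\p_s+D-S(u):W^{1,2}(Z,E)\to L^2(Z,E).
$$
It has the form $\p_s+A(s)$, where $A(s):W\to L$ is a $C^1$ path of self-adjoint
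operators with bijective limits in norm, and $W\subset L$ is compact. Every such
operator is Fredholm~\cite[Theorem~A]{RS}. By~\eqref{eq:key}, $\sD_u$ is the norm
limit of $\p_s+dF_P(u(s))$ as $P\to1$. For $P$ of finite rank the latter is the
direct sum of two operators. One is $\p_s+D$ on $(L')^\perp$, which is bijective
by the Fourier transform. The other is an ordinary differential operator on $L'$
of index $\mu(f^-)-\mu(f^+)$. So this number is the index of $\sD_u$, and we call
it the {\bf index of $u$}. Note that $\p_su\in\ker\sD_u$.

\subsection*{Transversality}

Call $H$ {\bf regular} if it is Morse and $\sD_u$ is onto for every nonconstant
Floer trajectory of index at most one. For regular $H$ every nonconstant Floer
trajectory has index at least one.

\begin{theorem}\label{thm:trans}
The regular Hamiltonians form a residual subset of $\sH$.
\end{theorem}

The proof rests on three lemmas. The first uses Aronszajn's theorem~\cite{A}:
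a smooth vector valued function $w$ on a connected manifold is zero if it
vanishes to infinite order at a point and locally satisfies
$|\Delta w|\le C(|w|+|dw|)$, where $\Delta$ is a scalar second order elliptic
operator with smooth real coefficients.

\begin{lemma}\label{le:zeros}
Let $w_t:\R\times\widetilde M\to V$ be a smooth family of maps, parametrized by a
manifold $\Omega$, such that $(\p_s+D)w_t=R_tw_t$ for a smooth family of matrix
functions $R_t$. If no $w_t$ vanishes identically, then the zero set of $w$ is
covered by countably many codimension two submanifolds of
$\Omega\times\R\times\widetilde M$.
\end{lemma}

\begin{proof}
Apply $-\p_s+D$ to the equation and use~\eqref{eq:square}. Aronszajn's theorem
shows that $w_t$ vanishes at any given zero to a finite order $k\ge1$. In local
coordinates on $\R\times\widetilde M$, choose a partial derivative $w'$ of $w_t$
of order $k-1$ with $dw'\ne0$ at that point. There $w'=0$, and differentiating
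the equation gives $\p_sw'+\sum_iJ_i\p_iw'=0$. Since
$\lambda_0+\sum_i\lambda_iJ_i$ is invertible for $\lambda\ne0$, the rank of $dw'$
cannot be one. So two components of $w'$ vanish at the point and have independent
differentials there. This condition defines a codimension two submanifold, and
countably many choices of chart, derivative and components suffice.
\end{proof}

\begin{lemma}\label{le:coker}
Let $u$ be a nonconstant Floer trajectory from $f^-$ to $f^+$. Then $L^2(Z,E)$ is
spanned by the image of $\sD_u$ and the sections $\nabla h(u)$, where $h\in\sH$
vanishes near the graphs of $f^\pm$.
\end{lemma}

\begin{proof}
Put $\zeta:=\p_su$ and let $\eta$ be orthogonal to all these sections. Since
$\sD_u$ is Fredholm, it suffices to show that $\eta=0$. By ellipticity $\eta$ is
smooth, and
\begin{equation}\label{eq:adjoint}
\p_s\eta=D\eta-S(u)\eta,\qquad \p_s\zeta=-D\zeta+S(u)\zeta.
\end{equation}
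In the first two steps we regard $u$ and $f^\pm$ as maps to $X$.

\step{1}{For almost every $(s,y)\in Z$ we have $\zeta(s,y)\ne0$,
$u(s,y)\ne f^\pm(y)$, and $u(s,y)\ne u(s+t,y)$ for all $t\ne0$.}
Choose lifts $\tilde u$ and $\tilde f^\pm$ to $V$. The difference of two
solutions of~\eqref{eq:floer} with values in $V$ satisfies a linear equation as
in Lemma~\ref{le:zeros}. So for each $\gamma\in\Gamma$ the lemma applies to
$$
\p_s\tilde u,\qquad \tilde u-\gamma\tilde f^\pm,\qquad
\tilde u(s+t,y)-\gamma\tilde u(s,y)\quad(t\ne0).
$$
None of these vanishes identically, because a nonconstant solution of finite
energy is not periodic in $s$. Their zero sets are covered by countably many
manifolds of dimension at most three. The projections of these manifolds to the
$4$-manifold $Z$ have measure zero.

\step{2}{$\eta$ and $\zeta$ are linearly dependent at every point.}
Otherwise they are independent at a point $(s_0,y_0)$ as in Step~1. A small
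neighbourhood of $x_0:=u(s_0,y_0)$ stays away from $f^\pm(y_0)$ and meets the
curve $s\mapsto u(s,y_0)$ only in an embedded arc, with $s$ near $s_0$. Choose a
function $g_0$ near $x_0$ that vanishes on the arc and satisfies
$dg_0(\eta)>0$ along it. Multiply it by a nonnegative bump function at $x_0$ to
obtain $g:X\to\R$. Then
$$
\int_\R\inner{\eta(s,y)}{\nabla g(u(s,y))}\,ds>0
$$
for $y=y_0$, and hence for $y$ near $y_0$. If $\varphi\ge0$ is a bump function at
$y_0$ with small support, then $h(x,y):=\varphi(y)g(x)$ contradicts the choice of
$\eta$.

\step{3}{$\eta=0$.}
By Step~2 we have $\inner{J_i\eta}\zeta=0$ pointwise. So~\eqref{eq:adjoint} gives
the pointwise identity
$$
\p_s\inner\eta\zeta=\inner{D\eta}\zeta-\inner\eta{D\zeta}
=\sum_i\p_i\inner{J_i\eta}\zeta=0.
$$
The function $\inner\eta\zeta$ is integrable on $Z$ and independent of $s$, so it
is zero. By Step~2, $\eta$ vanishes wherever $\zeta\ne0$, and this set is dense.
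\end{proof}

The third lemma is the Sard--Smale argument~\cite{Sm}, arranged for smooth
perturbations. Let $\sU\subset\sH$ be open and let $\sB,\sB'$ be separable
Hilbert spaces. Let $\sF:\sU\times\sB\to\sB'$ be continuous in $H$, uniformly for
bounded $w\in\sB$, and have a jointly continuous partial derivative $\p_w\sF$.
Call a zero $z$ of $\sF$ {\bf good} if $\p_w\sF(z)$ is Fredholm of index at most
zero, and there is a finite dimensional subspace $\sP\subset\sH$ such that the
derivative of $\sF$ in the directions $\sP\times\sB$ is continuous near $z$ and
onto at $z$.

\begin{lemma}\label{le:sard}
For $H$ outside a meagre subset of $\sU$, the operator $\p_w\sF$ is onto at every
good zero $(H,w)$.
\end{lemma}

\begin{proof}
Let $O$ be a small closed product neighbourhood of a good zero $z$, and let $K$
be the projection onto $\ker\p_w\sF(z)$. As $\p_w\sF$ is close to $\p_w\sF(z)$ on
$O$,
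$$
\|w-w'\|\le C\bigl(\|\sF(H,w)-\sF(H,w')\|+\|K(w-w')\|\bigr)
$$
there. So the projection from $O\cap\sF^{-1}(0)$ to $\sH$ is proper. Hence the
set $\sH_O$ of those $H$ for which $\p_w\sF$ fails to be onto at some zero
$(H,w)\in O$ is closed. For fixed $H$, the pairs $(h,w)\in\sP\times\sB$ such that
$(H+h,w)$ is a zero near $O$ form a $C^1$ manifold of dimension at most
$\dim\sP$. By Sard's theorem almost every $h$ is a regular value of its
projection to $\sP$, and then $H+h\notin\sH_O$. So $\sH_O$ is nowhere dense.
Countably many sets $O$ cover the good zeros.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
First apply Lemma~\ref{le:sard} to $(H,f)\mapsto F(f)$ on $\sH\times W$. Every
zero is good, because every smooth section has the form $\nabla h(f)$. So the
Morse Hamiltonians are dense. The bounds in Lemma~\ref{le:PS} are uniform along
convergent sequences of Hamiltonians. By the implicit function theorem, the Morse
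Hamiltonians therefore form an open set, which is a countable union of open sets
$\sU$ on which the critical points $f_H$ vary continuously in the $C^\infty$
topology.

Fix $\sU$ and two such families with $\mu(f_H^-)-\mu(f_H^+)\le1$. Fix $e$ in a
countable dense subset of $L$, and $r\in\mathbb Q$. Let $\beta:\R\to[0,1]$ be
smooth, equal to $0$ for $s\le-1$ and to $1$ for $s\ge1$, and put
$b_H:=(1-\beta)f_H^-+\beta f_H^+$. Define
$\sF:\sU\times W^{1,2}(Z,E)\to L^2(Z,E)\times\R$ by
$$
\sF(H,w):=\bigl(\p_su+F(u),\ \inner{u(0)}e-r\bigr),\qquad u:=b_H+w.
$$
The continuity assumptions of Lemma~\ref{le:sard} follow from~\eqref{eq:holder},
from the bound $\sup_s\|w(s)\|\le\|w\|_{W^{1,2}}$, and from the formula
$\nabla H(u)-\nabla H(b_H)=\int_0^1S(b_H+tw)w\,dt$.

Every zero with $\inner{\p_su(0)}e\ne0$ is good. Indeed, the index of $\p_w\sF$
is one less than that of $\sD_u$. By Lemma~\ref{le:coker} there is a finite
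dimensional space $\sP$ of functions $h$, vanishing near the graphs of $f_H^\pm$,
such that the $\nabla h(u)$ span the cokernel of $\sD_u$. Adding a small
$h\in\sP$ to a nearby Hamiltonian does not move these two critical points, so
$\sF$ is affine in the directions of $\sP$. The factor $\R$ is reached by
$\p_su\in\ker\sD_u$.

By Lemma~\ref{le:ends}, every nonconstant Floer trajectory of index at most one
has a time shift that is such a zero for one of these countably many maps $\sF$.
The theorem now follows from Lemma~\ref{le:sard}.
\end{proof}

\section{Floer homology}\label{sec:floer}

From now on $H$ is regular.

\subsection*{Comparison with the truncation}

\begin{theorem}\label{thm:compare}
Let $\ell>0$ and consider the pairs $f^\pm\in\sC$ with
$$
\mu(f^-)-\mu(f^+)\le1,\qquad \sA(f^-)-\sA(f^+)\le\ell.
$$
For each $f^-$, only finitely many nonconstant Floer trajectories, up to time
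shift, connect it to such a point $f^+$. For $P$ of finite rank and close to $1$,
and for all such pairs, the nonconstant Floer trajectories from $f^-$ to $f^+$ and
the nonconstant $P$-trajectories from $f^-_P$ to $f^+_P$ correspond bijectively,
up to time shift. Along the latter, the unstable and stable manifolds meet
transversally in $L'$.
\end{theorem}

\begin{proof}
Since $\sC/G$ is finite, we may fix $f^-$.

\step{1}{Let $u$ be a Floer trajectory of index one from $f^-$ to $f^+$, shifted
so that $e:=\p_su(0)\ne0$. There is an $\eps'>0$ such that, for $P$ close to $1$,
exactly one $P$-trajectory $u_P$ from $f_P^-$ to $f_P^+$ satisfies
\begin{equation}\label{eq:slice}
\sup_s\|u_P(s)-u(s)\|\le\eps',\qquad\inner{u_P(0)-u(0)}e=0.
\end{equation}
The linearized operator at $u_P$ is onto, and $u_P\to u$ uniformly as $P\to1$.}
With $\beta$ as above, put
$u_P^0:=u+(1-\beta)(f_P^--f^-)+\beta(f_P^+-f^+)$. By Lemma~\ref{le:ends}, every
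$P$-trajectory from $f^-_P$ to $f^+_P$ has the form $u'=u_P^0+w$ with
$w\in W^{1,2}(Z,E)$. Define
$$
\sF_P(w):=\bigl(\p_su'+F_P(u'),\ \inner{u'(0)-u(0)}e\bigr).
$$
The operator $\widehat\sD:=d\sF_1(0)$ is bijective, because $\sD_u$ is onto with
kernel $\R\,\p_su$. By~\eqref{eq:key}, for small $\eps'$ and $P$ close to $1$,
$$
\|\widehat\sD^{-1}d\sF_P(w)-1\|\le\tfrac12
$$
on the convex set where $\sup_s\|u'(s)-u(s)\|\le\eps'$. So $\sF_P$ is injective
on this set and has a bijective derivative there.

Next, $F_P(u_P^0(s))\to F(u(s))$ for each $s$, boundedly on compact intervals.
For $\pm s\ge1$ we have $\|F_P(u_P^0(s))\|\le C\|u(s)-f^\pm\|_1$, because
$F_P(f_P^\pm)=0$ and the maps $F_P:W\to L$ are uniformly Lipschitz. By
Lemma~\ref{le:ends} and dominated convergence, $\sF_P(0)\to0$. The contraction
principle, applied to $w\mapsto w-\widehat\sD^{-1}\sF_P(w)$, gives a zero
$w_P\to0$.

\step{2}{Let $P_\nu\to1$, and let $u_\nu$ be nonconstant $P_\nu$-trajectories as
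in the theorem. Then there is a Floer trajectory $u$ of index one such that,
along a subsequence, $u_\nu$ is a time shift of $u_{P_\nu}$.}
The energies are bounded, so Lemma~\ref{le:broken} applies. Each $u^j$ has index
at least one, and the indices add up to at most one. Hence $m=1$, and after time
shifts $u_\nu$ converges uniformly to a trajectory $u$ as in Step~1. The function
$\inner{u(s)-u(0)}e$ changes sign at $s=0$. So after further shifts, tending to
zero, $u_\nu$ satisfies~\eqref{eq:slice}. It then equals $u_{P_\nu}$.

\step{3}{Conclusion.}
Step~2 with $P_\nu=1$ gives finiteness. Choose one trajectory $u$ in each of the
finitely many shift classes. By Step~2 again, for $P$ close to $1$ every
$P$-trajectory in question is a shift of one of the $u_P$. Different classes stay
different. Indeed, if $u_{P_\nu}(s_\nu+\cdot)=u'_{P_\nu}$ with $P_\nu\to1$, then
$u(s_\nu+\cdot)\to u'$ uniformly, so $s_\nu$ is bounded and $u'$ is a shift of
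$u$. Finally, the linearized operator at $u_P$ respects the splitting
$L'\oplus(L')^\perp$. For a finite dimensional gradient flow, its surjectivity is
equivalent to transversality of the unstable and stable
manifolds~\cite[Theorem~10.1.5]{AD}.
\end{proof}

Let $\CF_k$ be the space of formal sums, with coefficients in $\Z_2$, of points
$f\in\sC/G_0$ with $\mu(f)=k$, in which only finitely many terms have action above
any given number. If $c=0$, this is the $\Z_2$-vector space generated by the
solutions of~\eqref{eq:crit} in $\tau$ with $\mu=k$. If $c\ne0$, these solutions
generate it over the Novikov ring of $G/G_0$. Define
$$
\p f^-:=\sum_{u}u(+\infty),
$$
where $u$ runs over the Floer trajectories of index one starting at a fixed lift
of $f^-$, up to time shift. By Theorem~\ref{thm:compare} this defines a map
$\p:\CF_k\to\CF_{k-1}$, and the sum is finite when $c=0$. Once we know that
$\p^2=0$, its homology is $\HF_*(M,X,\tau;H)$.

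\subsection*{Morse homology}

We need the Morse homology theorem for $\Phi:Y\to\R$, where $P$ has finite rank
and is close to $1$. We include its proof, since we use the construction and
since $\Phi$ may have infinitely many critical points when $c\ne0$.

\begin{proposition}\label{prop:morse}
Let $a<b\le\infty$, where $a$ is not a critical value of $\Phi$. Suppose that,
among the critical points with values in $(a,b)$, the index drops along every
nonconstant gradient line, and that the lines along which it drops by one are
transverse. Then counting these lines makes the span $C_*^{(a,b)}$ of these
critical points a chain complex, and
$$
H_*\bigl(C^{(a,b)}\bigr)\cong H_*(\{\Phi<b\},\{\Phi<a\}).
$$
If $(a',b')$ is another such interval with $a\le a'$ and $b\le b'$, then the map
induced by inclusion corresponds to discarding the generators below $a'$.
\end{proposition}

\begin{proof}
Let $U_k$ be the complement in $\{\Phi<b\}$ of the stable manifolds of all
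critical points with value in $(a,b)$ and index greater than $k$. By
Remark~\ref{rmk:half}, $U_k$ is open. By the same remark, $U_k\setminus U_{k-1}$
is a locally finite disjoint union of closed submanifolds of $U_k$, namely the
sets $W^s(q)\cap\{\Phi<b\}$ for the generators $q$ of index $k$. Each is
contractible and has codimension $k$. By the Thom isomorphism,
$H_*(U_k,U_{k-1})$ is concentrated in degree $k$, where intersection numbers with
the $W^s(q)$ identify it with $C^{(a,b)}_k$.

The generator $q$ is represented by a small disc in $W^u(q)$. If $q'$ has index
$k-1$, the boundary of this disc meets $W^s(q')$ transversally, once for each
gradient line from $q$ to $q'$. So the count of gradient lines is the boundary map
$H_k(U_k,U_{k-1})\to H_{k-1}(U_{k-1},U_{k-2})$. By the theorem on cellular
filtrations~\cite[V.1]{D}, these maps form a complex with homology
$H_*(\{\Phi<b\},U_{-1})$. Every point of $U_{-1}$ flows into $\{\Phi<a\}$, and
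hence so does every compact subset. Thus $\{\Phi<a\}\subset U_{-1}$ is a homology
isomorphism. The last assertion holds because each $U_k$ grows with $a$ and $b$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
The regular Hamiltonians are residual by Theorem~\ref{thm:trans}. Given $\ell>2$,
choose $P$ of finite rank such that Theorem~\ref{thm:compare} holds and
$|\sA_P(f_P)-\sA(f)|<1$ for all $f\in\sC$. Call $\sA_P(f_P)$ the {\it level} of
$f$. The map $\p$ lowers the level: by Theorem~\ref{thm:compare} for trajectories
of energy at most $\ell$, and trivially for the others. Moreover, suppose that
$b-a\le\ell-2$ and $a$ is not a critical value of $\Phi$. Then
Theorem~\ref{thm:compare} verifies the hypotheses of
Proposition~\ref{prop:morse}. It also identifies $C^{(a,b)}_{*+d}$ with the
subquotient of $(\CF_*,\p)$ spanned by the generators with level in $(a,b)$.

\step{1}{$\p^2=0$.}
For large $\ell$, any given coefficient of $\p^2f$ can be computed in one of the
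complexes $C^{(a,b)}$. It is therefore zero.

\step{2}{If $c=0$, there is a natural isomorphism
$\Psi_H:\HF_*(M,X,\tau;H)\to H_*(X_\tau)$.}
Take $\ell$ larger than the oscillation of $\sA$ on the finite set $\sC/G$. For
$P$ close to $1$ and $a$ as in Lemma~\ref{le:thom}, Theorem~\ref{thm:compare}
identifies $\CF_*$ with the full Morse complex $C^{(a,\infty)}_{*+d}$. Define
$\Psi_H$ as the composition of the isomorphisms of Proposition~\ref{prop:morse}
and Lemma~\ref{le:thom}. It is unchanged when $a$ decreases. We show that it is
also independent of $L'$ and $P$.

Enlarge $L'$ to $L''$, with corresponding function $\Phi'':Y''\to\R$. Let
$\Sigma\subset Y''$ be the submanifold on which the components in the new
negative eigenspaces vanish, and let $\pi:\Sigma\to Y$ be the projection. The new
components evolve linearly. So the stable manifolds in $Y''$ and the subbundle
$Y''_+$ are the preimages under $\pi$ of those in $Y$, and
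$\Phi''\ge\Phi\circ\pi$ on $\Sigma$. Intersecting with $\Sigma$ and applying
$\pi$ therefore maps the homology of the pairs $(U''_k,U''_{k-1})$,
$(Y'',\{\Phi''<a\})$ and $(Y'',Y''\setminus Y''_+)$ to that of the corresponding
pairs in $Y$. This operation commutes with inclusions and boundary maps, fixes
each generator, and respects the Thom isomorphisms onto $H_*(X_\tau)$. So
$\Psi_H$ does not change.

Given two cutoffs $P_0,P_1$ of large order, use one space $L'$ and one number $a$
for all the cutoffs $P_t:=(1-t)P_0+tP_1$. The sets $U_k$ for the $P_t$ fit
together to open sets $\sU_k\subset[0,1]\times Y$, by Remark~\ref{rmk:half}. The
stable manifolds of each smooth arc $t\mapsto f_{P_t}$ form a contractible
submanifold. As in Proposition~\ref{prop:morse}, the inclusions at $t=0$ and
$t=1$ thus induce isomorphisms of the cellular complexes that fix each generator.
These two inclusions are homotopic as maps of pairs
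$(Y,\{Q<a-C_0\})\to([0,1]\times Y,\sU_{-1})$. By Lemma~\ref{le:thom}, $P_0$ and
$P_1$ define the same map $\Psi_H$.

\step{3}{If $c\ne0$, then $\HF_*(M,X,\tau;H)=0$.}
Translation by $-tc$ acts on $Y$ and satisfies
$$
\Phi(f-tc)\le\Phi(f)+2C_0-t\|c\|^2,\qquad t\ge0.
$$
So for finite $a<b$, the inclusion of $(\{\Phi<b\},\{\Phi<a\})$ in
$(\{\Phi<b+2C_0\},\{\Phi<a+2C_0\})$ is zero on homology. Fix $P$ for
$\ell:=2C_0+4$, and let $z\in\CF_k$ be a cycle whose terms have level below $b$.
Choose $a\in(b-2C_0-2,\,b-2C_0-1)$ such that neither $a$ nor $a+2C_0$ is a
critical value. By Proposition~\ref{prop:morse} there is a finite chain $y$, with
levels below $b+2C_0$, such that all terms of $z-\p y$ have level below
$a+2C_0<b-1$. Repeat this with $z-\p y$ and $b-1$, and so on. The chains obtained
add up to an element of $\CF_{k+1}$ with boundary $z$.

\medskip
For regular $H^\alpha$ and $H^\beta$, define
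$\Psi^{\beta\alpha}:=\Psi_{H^\beta}^{-1}\circ\Psi_{H^\alpha}$ if $c=0$, and let
$\Psi^{\beta\alpha}$ be the isomorphism between zero groups if $c\ne0$. Then
$\Psi^{\gamma\beta}\circ\Psi^{\beta\alpha}=\Psi^{\gamma\alpha}$ and
$\Psi^{\alpha\alpha}=\mathrm{id}$. For $\tau=\tau_0$ we have $c=0$ and
$X_\tau=X$, so the $\Psi_H$ are isomorphisms onto $H_*(X)$ compatible with this
system.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} A.~Abbondandolo, P.~Majer, Lectures on the Morse complex for
infinite-dimensional manifolds, in {\it Morse Theoretic Methods in Nonlinear
Analysis and in Symplectic Topology}, Springer, 2006, 1--74.

\bibitem{AH} P.~Albers, D.~Hein, Cuplength estimates in Morse cohomology,
arXiv:1310.5080.

\bibitem{A} N.~Aronszajn, A unique continuation theorem for solutions of elliptic
partial differential equations or inequalities of second order, {\it J. Math.
Pures Appl.} {\bf 36} (1957), 235--249.

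\bibitem{AD} M.~Audin, M.~Damian, {\it Morse Theory and Floer Homology},
Springer, 2014.

\bibitem{B} C.~B\"ar, On nodal sets for Dirac and Laplace operators, {\it Comm.
Math. Phys.} {\bf 188} (1997), 709--721.

\bibitem{CZ} C.~Conley, E.~Zehnder, The Birkhoff--Lewis fixed point theorem and a
conjecture of V.\,I.~Arnold, {\it Invent. Math.} {\bf 73} (1983), 33--49.

\bibitem{D} A.~Dold, {\it Lectures on Algebraic Topology}, Springer, 1972.

\bibitem{FHS} A.~Floer, H.~Hofer, D.~Salamon, Transversality in elliptic Morse
theory for the symplectic action, {\it Duke Math. J.} {\bf 80} (1995), 251--292.

\bibitem{GG} H.~Geiges, J.~Gonzalo, Contact geometry and complex surfaces,
{\it Invent. Math.} {\bf 121} (1995), 147--209.

\bibitem{GH1} V.~Ginzburg, D.~Hein, Hyperk\"ahler Arnold conjecture and its
generalizations, arXiv:1105.0874.

\bibitem{GH2} V.~Ginzburg, D.~Hein, Arnold conjecture for Clifford symplectic
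pencils, arXiv:1110.0529.

\bibitem{He} M.~Hecht, Isomorphic chain complexes of Hamiltonian dynamics on
tori, arXiv:1312.3473.

\bibitem{HNS} S.~Hohloch, G.~Noetzel, D.~Salamon, Hypercontact structures and
Floer homology, {\it Geom. Topol.} {\bf 13} (2009), 2543--2617; arXiv:0807.0319.

\bibitem{LM} T.~Lidman, C.~Manolescu, The equivalence of two Seiberg--Witten
Floer homologies, {\it Ast\'erisque} {\bf 399} (2018); arXiv:1603.00582.

\bibitem{P} R.~Palais, Morse theory on Hilbert manifolds, {\it Topology} {\bf 2}
(1963), 299--340.

\bibitem{R} P.~Rabinowitz, Periodic solutions of Hamiltonian systems, {\it Comm.
Pure Appl. Math.} {\bf 31} (1978), 157--184.

\bibitem{RS} J.~Robbin, D.~Salamon, The spectral flow and the Maslov index,
{\it Bull. London Math. Soc.} {\bf 27} (1995), 1--33.

\bibitem{S} D.~Salamon, The three-dimensional Fueter equation and divergence-free
frames, arXiv:1202.4165.

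\bibitem{Sm} S.~Smale, An infinite dimensional version of Sard's theorem,
{\it Amer. J. Math.} {\bf 87} (1965), 861--866.

\end{thebibliography}

\end{document}
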